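# Optimal deterministic Bell state measurement with a single quantum memory at low photon collection efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract**

**A complete Bell state measurement (BSM) at a zero magnetic field has been demonstrated with only the electron and ¹⁴N spins of a nitrogen-vacancy (NV) center, with a fidelity of 68%. Because the nitrogen has three levels for four outcomes, part of the answer must stay on the electron, where the readout laser degrades it. We here propose a scheme for the same two spins that repeatedly exchanges two pairs of Bell states, so that only the less likely pair is at risk. We analyze it in an explicit model of lossy optical readout, where $g$ is the ratio of the dark-state scrambling probability to the photon detection probability. The demonstrated sequential scheme has an error of order at least $g\ln(1/g)$. Ours has an error of order $g$, even with background counts. At low collection efficiency and negligible background the error approaches $3g/4$, and we prove that no adaptive sequence of quantum gates and laser pulses does better. At the photon yield of the demonstration, the error falls by a factor of two to six for the scrambling probabilities considered. These results are theoretical.**

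**Main Text**

Quantum repeaters join short entangled links by a BSM, so every wrong outcome becomes an error on the extended link [1]. In NV centers, a deterministic BSM builds on resonant optical readout of the electron spin [2] and repetitive readout of nuclear spins [3, 4]. Pfaff *et al.* reached a fidelity of 89% for the electron and nitrogen spins with a solid immersion lens (SIL) and a magnetic field [5]. Reyes *et al.* performed a complete BSM at a zero field on carbon nuclear spins [6]. Kamimaki *et al.* dispensed with the SIL, the field and the carbon isotopes together [7]. They tested the four Bell states one after another through an ancillary nitrogen level and obtained 68%. A 2026 repeater node still used a probabilistic Bell projection in order to keep its fidelity high [8].

However, the best fidelity attainable with this minimal register has, to our knowledge, not been determined. Its Hamiltonian is

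$$H=D_0S_z^2-QI_z^2-AS_zI_z,\tag{1}$$

with $D_0/2\pi=2.88$ GHz, $Q/2\pi=4.95$ MHz and $A/2\pi=2.17$ MHz [7]. We write its levels as $|m_s,m_I\rangle$. The nitrogen can hold only three outcomes, so two Bell states must differ in the electron spin alone while photons are collected. A short readout then misses photons, and a long one scrambles the waiting states. In this paper, we give a scheme that avoids this trade-off, and we prove that it is asymptotically optimal.

We use the following model. Microwave (MW) and radiofrequency (RF) pulses implement arbitrary unitaries on the nine levels. A laser pulse on the $E_y$ line leaves the nitrogen untouched and pumps the bright state $|0\rangle_e$ into the dark doublet $|\pm1\rangle_e$, giving a signal click with probability $p$. It also scrambles a dark electron within the doublet with probability $\gamma$. Let $\Pi$ project onto the doublet, and define

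$$\rho_b=\tfrac12\Pi\otimes\langle0|\rho|0\rangle_e,\qquad \rho_d=(1-\gamma)\Pi\rho\Pi+\tfrac{\gamma}{2}\Pi\otimes \mathrm{Tr}_e(\Pi\rho\Pi).\tag{2}$$

A signal click maps $\rho$ to $p\rho_b$, and its absence maps $\rho$ to $(1-p)\rho_b+\rho_d$. An indistinguishable background click occurs independently with probability $q$ per pulse. We assume $0<p,\gamma<1$ and $0\le q<1$, and set $g=\gamma/p$.

A *scheme* is any sequence of unitaries and laser pulses, chosen adaptively from the clicks, that stops with probability one and names a Bell state. Its fidelity $F$ is the probability of naming the input, averaged over the four Bell states. No runs are discarded.

Our scheme begins with the disentangling gates of Ref. [7], which send $|\Phi^\pm\rangle$ to $|{+1},\pm1\rangle$ and $|\Psi^\pm\rangle$ to $|{-1},\pm1\rangle$. By Eq. (1), a linearly polarized $\pi$ pulse at each of four frequencies acts on both signs $m=\pm1$ at once (Table 1).

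| Pulse | Frequency | Levels swapped |
|---|---|---|
| $M_-$ | $D_0-A$ | $\lvert m,m\rangle\leftrightarrow\lvert 0,m\rangle$ |
| $M_+$ | $D_0+A$ | $\lvert -m,m\rangle\leftrightarrow\lvert 0,m\rangle$ |
| $R_-$ | $Q-A$ | $\lvert m,-m\rangle\leftrightarrow\lvert m,0\rangle$ |
| $R_+$ | $Q+A$ | $\lvert m,m\rangle\leftrightarrow\lvert m,0\rangle$ |

Table 1 | The MW and RF pulses of the scheme.

One $R_-$ pulse completes the encoding:

$$|\Phi^+\rangle\to|{+1},+1\rangle,\quad|\Psi^-\rangle\to|{-1},-1\rangle,\quad|\Phi^-\rangle\to|{+1},0\rangle,\quad|\Psi^+\rangle\to|{-1},0\rangle.\tag{3}$$

A Bell state is now specified by its sign $m$ and its pair, I $=\{\Phi^+,\Psi^-\}$ or II $=\{\Phi^-,\Psi^+\}$. Pair I is *probed*: it can be made to fluoresce, and its sign is safe on the nitrogen. Pair II is *shelved*: it stays dark, and its sign is on the electron. Probing the true pair therefore causes no damage, however long it lasts.

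A *cycle* is a MW pulse followed by a laser pulse. We use two sequences of cycles.

- A *block* is $n$ cycles alternating between $M_-$ and $M_+$, with the first chosen by a fair coin. We record whether any click occurs.
- An *exchange* is $k$ cycles with $M_+$, whose clicks are ignored, followed by $R_+$. The cycles pump the probed pair into $|m,m\rangle$, and $R_+$ swaps the roles of the two pairs.

Let $P_1$ and $P_0$ be the click probabilities of a block when the true pair is probed and shelved, respectively. The controller keeps a score $\Lambda$, initially zero, which is the log-likelihood ratio in favor of the probed pair. For a chosen tolerance $\delta$, it proceeds as follows.

1. Run a block. After a click, add $\ln(P_1/P_0)$ to $\Lambda$. Otherwise subtract $\ln[(1-P_0)/(1-P_1)]$.
2. If $\Lambda<0$, run an exchange and replace $\Lambda$ by $-\Lambda$.
3. If a click has brought $\Lambda$ to $\ln(1/\delta)$ or more, name the probed pair and read $m$ from the nitrogen. Otherwise return to step 1.

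When $P_0=0$, the first click ends the loop. The final readout uses blocks with circularly polarized MW pulses that address only $m=+1$. These click with probability $P_1$ for $m=+1$ and $P_0$ for $m=-1$. By Hoeffding's inequality, $\lceil2\ln(1/\delta)/(P_1-P_0)^2\rceil$ of them give an error of at most $\delta$.

We first evaluate the two sequences. After the encoding, all operations preserve diagonal states, so the register follows a classical Markov chain. Let $f_n$ be the probability that a probed state gives no signal click in a block. The coin makes $f_n$ independent of the initial electron level.

If the first MW pulse addresses the occupied level, the probability of no signal click is $(1-p)f_{n-1}$. If not, the electron is either scrambled or addressed by the next pulse. Hence $f_0=1$, $f_1=1-p/2$, and

$$2f_n=(1-p+\gamma)f_{n-1}+(1-\gamma)(1-p)f_{n-2}.\tag{4}$$

Let $\lambda$ be the positive root of $2\lambda^2=(1-p+\gamma)\lambda+(1-\gamma)(1-p)$. Substitution shows that $\lambda\le1-p/2$, and induction then gives

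$$\lambda^n\le f_n\le(1-p/2)\lambda^{n-1},\qquad 1-\lambda=\tfrac23p\,[1+O(p+\gamma)].\tag{5}$$

The block probabilities are $P_0=1-(1-q)^n$ and $P_1=1-(1-q)^nf_n$.

In an exchange, each cycle takes the unwanted population $\xi$ of $|{-m},m\rangle$ to $\xi/2+(1-\xi)\gamma/2\le(\xi+\gamma)/2$. The pumping thus fails with probability at most $r=2^{-k}+\gamma$, whatever the history.

We now bound the error of the complete BSM. **For each of the four Bell states, the probability of a wrong outcome is at most**

$$\frac{(n+k)\gamma/2+r}{K}+2\delta,\qquad K=P_1-P_0-P_0\ln\frac{P_1}{P_0}>0,\tag{6}$$

where $K=P_1$ if $P_0=0$.

To prove this, consider a reference process in which the pumping always succeeds. It agrees with the real process until the first pumping failure. Its loop ends with probability one: for $P_0>0$ a fixed number of consecutive clicks ends it, and for $P_0=0$ the true pair is probed at least once in every three blocks.

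Let $\ell$ be the score in favor of the wrong pair. Thus $\ell=\Lambda\ge0$ when the true pair is shelved, and $\ell=-\Lambda\le0$ when it is probed. The likelihood ratio $e^\ell$ is a nonnegative supermartingale starting at 1. By Ville's inequality it reaches $1/\delta$, so that the wrong pair is named, with probability at most $\delta$.

Define the convex function $V(\ell)=e^\ell$ for $\ell\le0$ and $V(\ell)=1+\ell$ for $\ell\ge0$. Since $V(\ell)\le e^\ell$ everywhere, a block that probes the true pair does not increase $V$ on average. In a block with the true pair shelved, a click raises $V$ by $\ln(P_1/P_0)$. By convexity, the absence of a click lowers $V$ by at least as much as it would at $\ell=0$. The mean change is therefore at most

$$P_0\ln\frac{P_1}{P_0}+(1-P_0)\left(\frac{1-P_1}{1-P_0}-1\right)=-K.\tag{7}$$

Because $V(0)=1$ and $V\ge0$, the number $B$ of blocks for which the true pair is shelved has mean at most $1/K$. This bound does not depend on $\delta$.

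Each stay on the shelf contains at least one block. It is preceded by at most one pumping of the true pair, and it includes at most $k$ further laser pulses at its end. The true pair thus undergoes at most $B$ pumpings and spends at most $(n+k)B$ pulses on the shelf. Each such pulse flips its sign with probability $\gamma/2$. Adding the probabilities of a sign flip, a pumping failure, a wrong stop and a wrong nitrogen readout proves Eq. (6).

Without background, the count can be made exact. The pairs are probed in rounds (I, II), (II, I), (I, II), …, with one exchange inside each round. The mean number of rounds started is $1/P_1$. If the true pair comes second in a round, it is shelved for $n+k$ pulses. If it comes first, then with probability $1-P_1$ it is pumped and shelved for $n$ pulses. Averaging over the pairs gives

$$1-F\le\frac{(2-P_1)n\gamma/2+k\gamma/2+(1-P_1)r}{2P_1}+\delta\qquad(q=0).\tag{8}$$

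By the *low-efficiency limit* we mean $p\to0$ and $g\to0$, with $p\ln(1/\gamma)\to0$ and $q/p$ tending to a finite value. Choose $k=\lceil\log_2(1/\gamma)\rceil$, $n=\lceil\sqrt{k/p}\,\rceil$ and $\delta=\gamma$. Then $np\to0$, $k/n\to0$ and $r\le2\gamma$. Equation (5) gives $P_0\sim nq$ and $P_1-P_0\sim2np/3$, so Eq. (6) becomes

$$1-F\le[1+o(1)]\frac{\gamma}{2J},\qquad J=\frac{2p}{3}-q\ln\!\left(1+\frac{2p}{3q}\right).\tag{9}$$

This is of order $g$ for any fixed background ratio, and it is $[1+o(1)]\,3g/4$ when $q/p\to0$. The pair is misidentified with probability at most $r/K+\delta=o(g)$. To leading order, the only remaining errors are $\Phi^+\leftrightarrow\Psi^-$ and $\Phi^-\leftrightarrow\Psi^+$, both of which are a Pauli $Y$ error.

We next show that the constant $3/4$ cannot be improved, even with coherent encodings and arbitrary feedback. **For $p\le1/4$, $g\le1/80$ and any $q$, every scheme satisfies**

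$$1-F\ge\frac{3g}{4}\,(1-2p-45g).\tag{10}$$

A scheme can simulate background clicks with its own randomness, and that randomness can be fixed to its best value. Truncating a scheme after sufficiently many pulses changes $F$ arbitrarily little. It therefore suffices to treat a deterministic scheme of bounded length with $q=0$. We follow the record without clicks backward in time.

Just after a laser pulse, the state lies in the six-dimensional dark space. The remainder of the scheme, including all later branches, is a measurement $\{1-E_i\}_{i=1}^4$ on that space, where $E_i$ is the error operator for Bell state $i$. Put $N_i=\frac12\mathrm{Tr}_eE_i$. Errors on the click branch are nonnegative, so by Eq. (2) the error operator just before the pulse is at least

$$(1-p)N_i\ \oplus\ \big[(1-\gamma)E_i+\gamma\,\Pi\otimes N_i\big],\tag{11}$$

where the two blocks act on the bright and dark spaces.

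Dropping the index $i$, let $a\le c$ be the two lowest eigenvalues of $E$, let $s=(a+c)/2$, and let $u\le v$ be the two lowest eigenvalues of $N$. Since $u$ is the average of $E$ over two orthonormal vectors, $u\ge s\ge a$ [9].

Primes will denote quantities one pulse earlier, or at the input if there is no earlier pulse. The preceding unitary does not change eigenvalues, and restriction to the dark space cannot lower the two lowest ones [9]. With $\tilde a=(1-\gamma)a+\gamma u\ge a$ and $\tilde s=(1-\gamma)s+\gamma u\ge s$, Eq. (11) gives

$$a'\ge\min\{\tilde a,\ (1-p)u\},\qquad s'\ge\min\left\{\tilde s,\ \frac{\tilde a+(1-p)u}{2},\ \frac{(1-p)(u+v)}{2}\right\}.\tag{12}$$

The three options for $s'$ take zero, one or two eigenvalues from the bright block. Define

$$w=1-\frac p3,\qquad \mu=\frac{1-p}{w},\qquad\eta=1-\mu=\frac{2p}{3-p},\qquad h=\frac{\gamma w}{2\eta}=\frac{3g}{4}w^2,$$

$$z_i=\min\{a_i,\,ws_i\},\qquad y_i=1+\frac{z_i}{h},\qquad x=(y_1y_2y_3y_4)^{1/4},\qquad x_*=2-\frac{4p}{3}-60h.$$

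The hypotheses give $w\ge11/12$, $h\le3/320$ and $\gamma\le1/320$. Also $wa\le z\le a$ and $wu\ge z$.

We claim that $x\ge x_*$ at every step. After the last pulse the answer is fixed, so three of the $E_i$ equal the identity and $x>2$. For the induction we use Mahler's inequality, which states that the geometric mean of sums is at least the sum of the geometric means.

Suppose first that $x>2$. Equation (12) gives $s'\ge a'\ge(1-p)a$, so $z'\ge(1-4p/3)z$. Then $y'\ge(1-4p/3)y+4p/3$, and Mahler's inequality gives $x'\ge2-4p/3\ge x_*$.

Suppose instead that $x_*\le x\le2$. Then $\sum_iz_i\le h(x^4-1)\le15h<0.141$, and so $\sum_ia_i<0.154$. The traces $t_i=\mathrm{Tr}(1-E_i)$ satisfy

$$\sum_it_i=6,\qquad t_i\ge1-a_i,\qquad t_i\ge2(1-u_i)+2(1-v_i).\tag{13}$$

It follows that $u_i+v_i\ge(1-\sum_ja_j)/2$. The last option in Eq. (12), multiplied by $w$, therefore exceeds $0.145>z+\gamma/2$.

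Define $d_i=\max\{0,\,1-t_i/2-2z_i\}$. Equation (13) gives $d_i\le1/2$ and $\sum_id_i\ge1-30h$. We show that

$$z'\ge\mu z+(2\eta z+\gamma w)\,d.\tag{14}$$

The right side is at most $W=z+\gamma wd\le z+\gamma/2$, so the last option in Eq. (12) already satisfies it. For the other options there are two cases.

- If $d=0$, then $\tilde a\ge z$, $(1-p)u\ge\mu z$ and $w\tilde s\ge z$. In addition, $w[\tilde a+(1-p)u]/2\ge(1-2p/3)z\ge\mu z$.
- If $d>0$, Eq. (13) gives $u\ge1-t/2=d+2z\ge2W$. Hence $\tilde a\ge W$, $w\tilde s\ge W$ and $(1-p)u\ge3W/2$. In addition, $w[\tilde a+(1-p)u]/2\ge(55/48)W$.

This proves Eq. (14). In terms of $y$ it reads $y'\ge\eta+(\mu+2\eta d)y$. The weighted arithmetic–geometric mean inequality gives $\mu+2\eta d=(1-2d)\mu+2d\ge\mu^{1-2d}$. Applying Mahler's inequality and then Bernoulli's inequality,

$$x'\ge\eta+x_*\,\mu^{(1+30h)/2}\ge\eta+x_*-x_*(1+30h)(1-\sqrt\mu)\ge x_*.\tag{15}$$

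The last step uses $1-\sqrt\mu\le\eta/(2-\eta)$ and $x_*(1+30h)\le2-4p/3\le2-\eta$. The claim follows.

At the input, Bell state $i$ is misidentified with probability at least $a_i\ge z_i$. The arithmetic mean of the $y_i$ is at least $x$, so $1-F\ge h(x_*-1)$, which implies Eq. (10).

Equations (9) and (10) together determine the best possible fidelity in the low-efficiency limit with $q/p\to0$:

$$\boxed{\;1-F_{\rm opt}=\frac{3\gamma}{4p}\,[1+o(1)].\;}\tag{16}$$

The ratio of bright to dark counts in Ref. [7] is 6:1. If all dark counts are background, then $2p/3=5q$, and Eq. (9) is still within a factor $1/(1-\frac15\ln6)<1.6$ of the optimum.

We now compare the sequential scheme of Ref. [7] in the same model, granting it perfect gates. It moves $\Phi^+,\Psi^+,\Psi^-,\Phi^-$ in turn to $|0,0\rangle$ and reads each for a window of $n$ pulses. It names the first state whose window reaches a count threshold. Let $e_n\ge(1-p)^n$ be the probability that a transferred state gives no signal click. A waiting electron has flipped after $j$ windows with probability $\varphi_j=[1-(1-\gamma)^{jn}]/2$. Let $\beta$ be the probability that background alone reaches the threshold in a window.

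The state $\Phi^+$ is missed with probability at least $e_n(1-\beta)$. A flipped $\Psi^+$ is not transferred, so $\Psi^+$ is missed with probability at least $\varphi_1(1-\beta)$. Each of the other two states is named $\Phi^+$ with probability $\beta$. For any window length, threshold and background, therefore,

$$1-F_{\rm seq}\ge\tfrac14\big[(1-p)^n+\varphi_1\big]\ge\big[\tfrac18-o(1)\big]\,g\ln(1/g).\tag{17}$$

The second inequality is immediate if $(1-p)^n\ge g\ln(1/g)$. Otherwise $n\ge[1-o(1)]\ln(1/g)/p$, and $\varphi_1$ supplies the bound. The advantage of our scheme thus grows without limit as $g\to0$.

For finite parameters, take $q=0$ and the one-photon threshold of Ref. [7], and give the sequential scheme our alternating MW pulses. Then $e_n=(1-p)f_{n-1}\ge(1-p)\lambda^{n-1}$. The first three states are named correctly with probabilities $1-e_n$ times $1$, $1-\varphi_1$ and $1-\varphi_2$.

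The state $\Phi^-$ can succeed in two ways. It can remain unflipped after both the second and third windows and then click. Alternatively, it can be transferred one window early and stay silent there. Hence

$$F_{\rm seq}\le\tfrac14\big[(1-e_n)(2-\varphi_1)(2-\varphi_2)+e_n\varphi_2\big].\tag{18}$$

Table 2 evaluates these bounds at $p=0.09$, which reproduces the excess of about 1.5 bright counts over dark counts in 25 cycles reported in Ref. [7]. That work does not report $\gamma$, so we list three values.

| $\gamma$ | Sequential, $n=25$ | Sequential, best $n$ | This scheme | Any scheme |
|---|---|---|---|---|
| $10^{-2}$ | ≥ 31% | ≥ 26% | ≤ 11.8% | – |
| $10^{-3}$ | ≥ 21% | ≥ 6.0% | ≤ 1.3% | ≥ 0.26% |
| $10^{-4}$ | ≥ 20% | ≥ 0.91% | ≤ 0.15% | ≥ 0.064% |

Table 2 | Bounds on the error $1-F$ for $p=0.09$ and $q=0$, from Eqs. (5), (8), (10) and (18). Our scheme uses $n=20$, $\delta=10^{-5}$ and $k=6,9,12$ in the three rows.

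The gain survives background. Take $\gamma=10^{-3}$ and $q=0.012$, which attributes all 0.3 dark counts of Ref. [7] to background. With $n=12$, $k=10$ and $\delta=10^{-5}$, we have $P_0=0.135$, $P_1\ge0.584$ and $K\ge0.252$. Equation (6) then gives an error below 5.2%, less than the sequential bound with no background at all.

Note that these are bounds within a model and do not set an experimental record. The first entry of Table 2 is close to the measured error of 32%, but it is not a fit, because that measurement also includes preparation and gate errors. Stochastic gate faults, nitrogen flips and ionization add at most their probability times the mean number of opportunities to our error bound. In the second row of Table 2, the loop uses on average 0.9 exchanges and about 55 laser pulses before the nitrogen readout.

The comparison also assumes the same $\gamma$ for both schemes. Our shelf $|{\pm1},0\rangle$ lacks the hyperfine splitting that protects the waiting states in Ref. [7]. Static transverse strain only requires modified gates, since Eq. (2) is invariant under rotations of the doublet, but fluctuating fields would increase $\gamma$. Finally, the scheme needs real-time branching on photon detection, which has been implemented for an NV center at a zero field [8].

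The scheme complements the direct electron readout of Ref. [5], which needs high collection efficiency: in our model, a bit read with a single pulse is wrong with probability $(1-p)/2$. It also draws on earlier ideas. The disentangling gates and the use of the third nitrogen level come from Ref. [7]. Probing states repeatedly until one fluoresces was used in Ref. [10], and likelihood-based stopping in Refs. [11, 12]. Geller *et al.* formulated adaptive level permutations during readout and optimized them numerically for a few steps [13]. Feedforward has been used to keep qubits out of an error-prone state [14]. Our switching rule is the myopic rule for Feldman's two-armed bandit [15], and the bound on $B$ is an instance of bounded regret [16]. What is new here is the encoding that turns the BSM error into such a regret, its realization on the two qutrits, and the matching lower bound over all quantum schemes.

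In summary, we have given a deterministic and complete BSM that needs one nitrogen memory and no magnetic field, carbon isotope or SIL. Keeping the sign of the more likely pair on the nitrogen reduces the readout error from order $g\ln(1/g)$ to order $g$. At low collection efficiency and negligible background, the scheme reaches the optimal error $3g/4$ of the model. The optimal constant with appreciable background, and an experimental test, remain open.
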